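# Clique factors in pseudorandom graphs from Hall's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Kohayakawa, Morris and Person proved that an $(n,d,\lambda)$-graph with $t\mid n$ and $\lambda\le c\,d^t/n^{t-1}$ has a $K_t$-factor. We give a short proof that uses only the expander mixing lemma, a union bound and Hall's marriage theorem. With one more greedy step, the argument works under the weaker condition $\lambda\le c\,d^{t-1}/n^{t-2}$. It therefore also gives a short proof of Morris's theorem, including the Krivelevich–Sudakov–Szabó conjecture on triangle factors.

## 1. Introduction

Fix an integer $t\ge3$. A *tiling* of a graph $G=(V,E)$ is a family of vertex-disjoint copies of $K_t$. A *$K_t$-factor* is a tiling that covers $V$. An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices, with $d\ge1$, in which every adjacency eigenvalue except the largest has absolute value at most $\lambda$.

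Our aim is a simple proof of the main theorem of Han, Kohayakawa, Morris and Person [7].

**Theorem 1.** *For every $t\ge3$ there is $c>0$ such that every $(n,d,\lambda)$-graph with $t\mid n$ and $\lambda\le c\,d^t/n^{t-1}$ has a $K_t$-factor.*

Our proof gives $c=10^{-5}t^{-2}2^{-t}$ and needs no separate assumption that $n$ is large.

### Previous results

Write $p=d/n$. Krivelevich, Sudakov and Szabó [9] found triangle factors when $\lambda\le cp^3n/\log n$, and conjectured that $\lambda\le cp^2n$ suffices. A construction of Alon [4] shows that the latter bound cannot be improved by more than a constant factor. Allen, Böttcher, Hàn, Kohayakawa and Person [3] showed that $\lambda\le cp^{5/2}n$ suffices for triangles, and also treated larger cliques. Three later proofs bear directly on Theorem 1.

- The original proof [7] builds an absorbing structure on Montgomery's robustly matchable template. It also uses a martingale-type concentration inequality, the Aharoni–Haxell hypergraph matching theorem [1] and, for dense graphs, the Blow-up Lemma [8].
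- Nenadov [12] showed that $\lambda\le cp^{t-1}n/\log n$ suffices, giving the details for $t=3$. This implies Theorem 1 when $p=O(1/\log n)$. His proof uses $\Theta(\log n)$ levels of absorbers and repeated applications of Haxell's matching theorem.
- Morris [11] removed the logarithm, and so proved the conjecture of [9]. This is the strongest known result (see the recent overview in [2]). His 75-page paper combines cascading absorption, probabilistic arguments and linear programming duality.

### What is new

Sections 2–4 prove Theorem 1 without templates, absorbing gadgets, hypergraph matching theorems, concentration inequalities or the Blow-up Lemma. All densities are treated at once.

The idea is to choose disjoint $(t-1)$-cliques at random and match each one to a vertex that completes it to a $K_t$. A union bound handles Hall's condition for large sets. For small sets we do not try to prove the condition. Instead we discard a maximal non-expanding set and cover the discarded vertices greedily. We then remove further copies of $K_t$ until the two sides of the matching problem have equal size.

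The argument proves more. For $X,Y\subseteq V$, not necessarily disjoint, let $e(X,Y)$ count the pairs $(x,y)\in X\times Y$ with $xy\in E$. For an integer $k\ge1$ and $0<q\le1$, call $G$ *$(k,q)$-dense* if
$$e(X,Y)\ge q|X||Y|\qquad\text{whenever }|X|,|Y|\ge k.$$

**Theorem 2.** *Let $t\ge 3$, and let $G$ be a $(k,q)$-dense graph on $n$ vertices, where $t\mid n$. If*
$$n\ge 10^5t^2\,k/q^{t-2}\qquad\text{and}\qquad \delta(G)\ge (t+1)\,k/q^{t-3},$$
*then $G$ has a $K_t$-factor.*

To my knowledge this statement is new. It assumes only lower bounds on edge counts. It implies Morris's theorem and extends it from bijumbled to jumbled graphs (Corollary 6). These extensions are proved in Section 5, which is not needed for Theorem 1.

Two ingredients are borrowed. Matching randomly chosen disjoint edges to vertices to form triangles goes back to [9]. Deleting a maximal non-expanding set is a standard device. We use a bipartite form of it found in Montgomery [10, §3.7], and include the short proof.

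We quote only two results.

- **Expander mixing lemma** [5]. In an $(n,d,\lambda)$-graph, with $p=d/n$, all $X,Y\subseteq V$ satisfy
$$\bigl|e(X,Y)-p|X||Y|\bigr|\le\lambda\sqrt{|X||Y|}.\tag{1}$$
- **Hall's theorem** [6]. A bipartite graph with sides of equal size has a perfect matching if every subset $X$ of the first side has at least $|X|$ neighbours.

## 2. Random cliques

In Sections 2 and 3, $G=(V,E)$ is a $(k,q)$-dense graph on $n$ vertices, and
$$m=\lceil 600\,tk/q^{t-2}\rceil .$$

Call a vertex *poor for $X$* if it has fewer than $q|X|$ neighbours in $X$. Applying the definition of density to $X$ and the set of vertices poor for $X$ gives:

**(P)** If $|X|\ge k$, then fewer than $k$ vertices of $G$ are poor for $X$.

In particular, such a set $X$ contains a vertex with at least $q|X|>0$ neighbours in $X$. Passing to these neighbours and using induction on $r$ gives:

**(K)** For $r\ge2$, every set of at least $k/q^{r-2}$ vertices contains a $K_r$.

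A vertex *extends* a clique if it is adjacent to all vertices of the clique.

**Lemma 3.** *Suppose $n\ge120tm$. Every $U\subseteq V$ with $|U|\ge n/3$ contains a family $\mathcal S$ of $9m$ disjoint $(t-1)$-cliques with the following property.*

**(J)** *Given any $m$ vertices of $G$ and any $m$ cliques of $\mathcal S$, one of these vertices extends one of these cliques.*

*Proof.* Choose the cliques one after another. To choose the next one, let $U_0$ be the set of unused vertices of $U$, so that $|U_0|\ge n/3-9tm\ge n/4$. For $i=1,\dots,t-1$, pick $v_i$ uniformly at random among the vertices of $U_{i-1}$ that are not poor for $U_{i-1}$, and put $U_i=U_{i-1}\cap N(v_i)$.

At each step $|U_{i-1}|\ge q^{t-2}n/4\ge2k$. So by (P) there are at least $q^{t-2}n/8$ choices for $v_i$. The vertices $v_1,\dots,v_{t-1}$ form a clique.

Fix a set $X$ of $m$ vertices, and put $X_0=X$ and $X_i=X_{i-1}\cap N(v_i)$. Say that step $i$ *fails* if $v_i$ is poor for $X_{i-1}$. If steps $1,\dots,i-1$ did not fail, then $|X_{i-1}|\ge q^{t-2}m\ge k$. By (P), step $i$ then fails with conditional probability at most $8k/(q^{t-2}n)$.

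If no step fails, then $X_{t-1}$ is nonempty, and its vertices extend the clique. Hence, whatever the earlier cliques were, the probability that no vertex of $X$ extends the new clique is at most
$$\frac{8tk}{q^{t-2}n}\le\frac{m}{75n}.$$

For a fixed $X$ and $m$ fixed positions in the sequence of cliques, these conditional bounds multiply. Using $\binom ab\le(\mathrm ea/b)^b$, the probability that (J) is false is therefore at most
$$\binom nm\binom{9m}m\Bigl(\frac m{75n}\Bigr)^m\le\Bigl(\frac{9\mathrm e^2}{75}\Bigr)^m<1.\qquad\square$$

## 3. Completing a tiling by Hall's theorem

**Proposition 4.** *Suppose $t\mid n$ and $n\ge120tm$, and let $U\subseteq V$ have $|U|\ge n/3$. There are disjoint sets $A\subseteq U$ and $D\subseteq V$, with $|A|\le9tm$ and $|D|\le2m$, for which the following holds. Every tiling that covers $D$, avoids $A$ and has at most $n/2$ vertices extends to a $K_t$-factor.*

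*Proof.* Take $\mathcal S$ from Lemma 3, and let $Z$ be a set of $6m$ vertices of $U$ outside its cliques. Let $H$ be the bipartite graph with sides $\mathcal S$ and $V$ in which each clique is joined to the vertices that extend it. We call the vertices of $H$ *nodes*. Put $T=\mathcal S\cup Z$. This set has at least $6m$ nodes on each side.

**Step 1: discard a non-expanding set.** For a set $B$ of nodes, write $\partial B=(N_H(B)\cap T)\setminus B$. Choose a largest $B$ satisfying
$$|\partial B|\le|B|\le3m.$$
Such a set exists because the empty set qualifies.

We claim that $|B|<2m$. Otherwise $B$ has at least $m$ nodes on one side, and hence at most $2m$ on the other. By (J), fewer than $m$ nodes on that other side lie outside $N_H(B)$. Thus $|\partial B|>6m-m-2m=3m$, a contradiction.

It follows that every set $X$ of at most $m$ nodes outside $B$ satisfies
$$|N_H(X)\cap(T\setminus B)|\ge|X|.\tag{2}$$
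Indeed, a counterexample $X$ would be nonempty and would give $|\partial(B\cup X)|\le|B|+|X|\le3m$, contrary to the choice of $B$.

Put $\mathcal S'=\mathcal S\setminus B$, $Z'=Z\setminus B$ and $s=|\mathcal S'|$, so that $7m<s\le9m$. Writing $V(\mathcal S')$ for the union of the cliques in $\mathcal S'$, define
$$A=V(\mathcal S')\cup Z',\qquad D=(B\cap V)\setminus V(\mathcal S').$$
These sets are disjoint, $A\subseteq U$, $|A|\le9m(t-1)+6m\le9tm$ and $|D|\le2m$.

**Step 2: balance the sides.** Consider a tiling as in the statement. Let $R$ be the set of vertices lying neither in the tiling nor in $V(\mathcal S')$. Then $Z'\subseteq R$ and $R\cap B=\emptyset$. Moreover,
$$|R|\ge n/2-9tm\ge s,\qquad |R|\equiv n-(t-1)s\equiv s\pmod t.$$

As long as $|R|>s$, we have $|R\setminus Z'|>7m-6m=m$, so $R\setminus Z'$ contains a $K_t$ by (K). Remove this clique from $R$ and add it to the tiling. By the congruence, the process ends with $|R|=s$. We still have $Z'\subseteq R$ and $R\cap B=\emptyset$.

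**Step 3: match.** Let $H'$ be the subgraph of $H$ induced by $\mathcal S'\cup R$. It contains $T\setminus B$ and avoids $B$. So by (2), every set $X$ of at most $m$ nodes of $H'$ has $|N_{H'}(X)|\ge|X|$.

Suppose that some $X\subseteq\mathcal S'$ has $|N_{H'}(X)|<|X|$, and put $Y=R\setminus N_{H'}(X)$. There are no edges between $X$ and $Y$, so
$$|N_{H'}(Y)|\le s-|X|<s-|N_{H'}(X)|=|Y|.$$
Hence both $X$ and $Y$ have more than $m$ nodes, which contradicts (J).

By Hall's theorem, $H'$ has a perfect matching. Its edges give disjoint copies of $K_t$ covering exactly $V(\mathcal S')\cup R$. These complete the factor. $\square$

## 4. Proof of Theorem 1

Put $p=d/n$, $q=p/2$ and $k=\lceil2\lambda/p\rceil$. Taking $X=Y=\{v\}$ in (1) shows that $\lambda\ge p$, so $1\le k\le3\lambda/p$. If $|X|,|Y|\ge k$, then
$$\lambda\sqrt{|X||Y|}\le\lambda|X||Y|/k\le p|X||Y|/2.$$
By (1), $G$ is therefore $(k,q)$-dense. Since $\lambda\le cp^{t-1}d$, we have
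$$m\le601\,tk/q^{t-2}\le500\,t2^t\lambda/p^{t-1}\le500\,t2^tc\,d.$$
With $c=10^{-5}t^{-2}2^{-t}$, this gives $120tm\le d<n$.

Apply Proposition 4 with $U=V$, and cover $D$ greedily as follows. Take an uncovered vertex $v\in D$. The set $A$ and the cliques chosen so far contain at most $9tm+2tm$ vertices. So $v$ has at least $d-11tm\ge m$ neighbours outside them. By (K) these neighbours contain a $K_{t-1}$, which forms a $K_t$ with $v$.

The resulting tiling covers $D$, avoids $A$ and has at most $2tm\le n/2$ vertices. By Proposition 4 it extends to a $K_t$-factor. $\square$

## 5. The stronger theorem

In Theorem 2, the sets $A$ and $D$ may be larger than the minimum degree, so covering $D$ needs more care. It is enough always to treat the vertex with the fewest remaining neighbours first. This rule is similar in spirit to the queue of exceptional vertices in the proof of the Blow-up Lemma [8].

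Let $G$ be $(k,q)$-dense, and put $L=(t+1)k/q^{t-3}$.

**Lemma 5.** *Let $D\subseteq F\subseteq V$. Suppose that every vertex of $D$ has at least $L$ neighbours in $F$, and that $|F|-t|D|\ge L/q$. Then $G[F]$ has a tiling with at most $|D|$ cliques that covers $D$.*

*Proof.* Call a vertex of $F$ *free* if it is not yet covered. Repeatedly pick a free vertex of $D$ with the fewest free neighbours, and cover it by a $K_t$ consisting of free vertices.

Suppose this is impossible for a picked vertex $v$, and let $F'$ be the set of free vertices at that time. Then $|F'|\ge L/q\ge k$. By (K), $v$ has fewer than $k/q^{t-3}\le L-tk$ neighbours in $F'$.

The vertex $v$ started with at least $L$ free neighbours and lost at most $t$ in each step. So at least $k$ steps were completed, and at the start of each of the last $k$ of them, $v$ had fewer than $L$ free neighbours. By our rule, so did the vertex picked in that step. These $k$ distinct vertices each have fewer than $L\le q|F'|$ neighbours in $F'$. This contradicts (P). $\square$

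*Proof of Theorem 2.* With $m$ as in Section 2, the hypotheses give
$$n\ge120tm,\qquad \delta(G)\ge L,\qquad tk\le L\le qn/100.$$

Fix any set $W$ of $\lceil n/2\rceil$ vertices. By (P), fewer than $k$ vertices are poor for $W$. Lemma 5 with $F=V$ gives a tiling $\mathcal T_1$ that covers them and whose vertex set $Q$ has $|Q|\le tk$.

The set $U=V\setminus(W\cup Q)$ has at least $n/3$ vertices. Apply Proposition 4 to it to obtain $A$ and $D$. Put $F=V\setminus(A\cup Q)$. This set contains both $W\setminus Q$ and $D\setminus Q$.

No vertex of $D\setminus Q$ is poor for $W$, so each has at least $qn/2-tk\ge L$ neighbours in $F$. Also $|F|-t|D|\ge n-12tm\ge L/q$. By Lemma 5, $G[F]$ has a tiling $\mathcal T_2$ with at most $2m$ cliques that covers $D\setminus Q$.

The tiling $\mathcal T_1\cup\mathcal T_2$ covers $D$, avoids $A$ and has at most $3tm\le n/2$ vertices. By Proposition 4 it extends to a $K_t$-factor. $\square$

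Finally, we translate Theorem 2 into the usual language. Let $0<p\le1$. A graph is *$(p,\beta)$-bijumbled* if (1) holds for all $X,Y\subseteq V$ with $\beta$ in place of $\lambda$. For $\beta\ge1$, it is *$(p,\beta)$-jumbled*, in Thomason's sense as used in [7], if
$$\Bigl|e(X)-p\binom{|X|}2\Bigr|\le\beta|X|\qquad\text{for all }X\subseteq V,$$
where $e(X)$ is the number of edges inside $X$.

**Corollary 6.** *For all $t\ge3$ and $\alpha>0$ there is $\varepsilon>0$ with the following property. Every $(p,\beta)$-jumbled or $(p,\beta)$-bijumbled graph $G$ on $n$ vertices with $t\mid n$, $\delta(G)\ge\alpha pn$ and $\beta\le\varepsilon p^{t-1}n$ has a $K_t$-factor.*

*Proof.* In both cases $\beta\ge p$ (in the bijumbled case, take $X=Y=\{v\}$). We claim that
$$e(X,Y)\ge p|X||Y|-2\beta(|X|+|Y|)\qquad\text{for all }X,Y\subseteq V.\tag{3}$$
For bijumbled graphs this is immediate. For jumbled graphs, apply the definition to each term on the right of the identity
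$$e(X,Y)=e(X\cup Y)+e(X\cap Y)-e(X\setminus Y)-e(Y\setminus X).$$
This gives $e(X,Y)\ge p|X||Y|-p|X\cap Y|-2\beta|X\cup Y|$, and (3) follows.

By (3), $G$ is $(k,q)$-dense for $q=p/2$ and $k=\lceil8\beta/p\rceil\le9\beta/p$. These values satisfy
$$k/q^{t-2}\le9\cdot2^{t-2}\varepsilon n,\qquad k/q^{t-3}\le9\cdot2^{t-3}\varepsilon pn.$$
So Theorem 2 applies when $\varepsilon$ is small enough in terms of $t$ and $\alpha$. $\square$

The bijumbled case is Morris's theorem [11, Theorem 1.4]. By (1), it covers all $(n,d,\lambda)$-graphs with $t\mid n$ and $\lambda\le\varepsilon d^{t-1}/n^{t-2}$. For $t=3$ this is the conjecture of [9]. The jumbled case strengthens the theorem in the concluding remarks of [7], which requires $\beta\le\varepsilon p^tn$.
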